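\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{{\bf E}}
\newcommand{\RR}{\mathbb R}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{{\bf 1}}
\newcommand{\zero}{{\bf 0}}
\newcommand{\KL}{\mathsf{KL}}

\title{Tight Additive and Multiplicative Junta Theorems\\ for Submodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how many variables are needed to approximate a submodular function over the uniform distribution on $\zo^n$.
\begin{itemize}
\item A submodular $f:\zo^n\to[0,1]$ is within $\ell_2$-error $\eps$ of a submodular function of $4/\eps^2$ variables. This removes the logarithm from the theorem of Feldman and Vondr\'ak and matches the lower bound for linear functions.
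\item For every $k$ there is a set of at most $k$ variables such that, after {\em any} assignment to them, $f$ deviates from its mean by $t$ with probability at most $2e^{-kt^2/32}$.
\item The junta size needed to approximate a nonnegative submodular function within a factor $1+\gamma$, with probability $1-\eps$, is $\Theta(\frac1{\gamma^2}\log\frac1\eps)$ for monotone functions and $\Theta(\frac1{\gamma^2}\log^2\frac1\eps)$ in general. The previous general bound was exponential in $1/\gamma$ and $1/\eps$. This answers a question of Feldman and Vondr\'ak and separates the two classes.
\end{itemize}
We also obtain the tight $\ell_2$ junta size under product distributions, and the tight bound $O(\eps^{-4/5})$ on the degree of an $\ell_2$-approximating polynomial.
\end{abstract}

\section{Introduction}

A function on $\zo^n$ is submodular if the marginal value of each variable can only drop when other variables are switched from $0$ to $1$. Such functions include cut functions, coverage functions and matroid ranks, and they are a standard model for valuations. Algorithms that learn or test them over the uniform distribution depend on a structural fact: a bounded submodular function is close to a {\em junta}, a function of few variables.

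The strongest results of this kind are due to Feldman and Vondr\'ak \cite{FV16}. Their main theorem gives $\ell_2$-error $\eps$ with $O(\frac1{\eps^2}\log\frac1\eps)$ variables, against a lower bound of $\Omega(1/\eps^2)$. They also consider the multiplicative guarantee of Balcan and Harvey \cite{BH18}: $h$ is a {\em multiplicative $(1+\gamma,\eps)$-approximation} of $f$ if
$$\Pr[f(x)\le h(x)\le(1+\gamma)f(x)]\ge1-\eps .$$
For monotone $f$ they achieve this with $O(\frac1{\gamma^2}\log\frac1{\gamma\eps}\log\frac1\eps)$ variables. Without monotonicity their bound is $2^{\mathrm{poly}(1/\gamma,1/\eps)}$. They ask whether $\mathrm{poly}(\frac1\gamma,\log\frac1\eps)$ variables suffice in this case, and whether the two cases really differ. We give matching upper and lower bounds for all of these problems.

\subsection{Our Results}

For $J\subseteq[n]$, let $f_J(x)=\E[f\mid x_J]$ be the function obtained by averaging over the variables outside $J$. Averaging preserves submodularity, monotonicity and bounds on the range. All our juntas are of this form, up to scaling. Probabilities and norms refer to the uniform distribution unless another one is named.

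\subsubsection{Structural results}

\begin{theorem}\label{thm:l2}
For every $\eps>0$ and every submodular $f:\zo^n\to[0,1]$, there is a set $J$ with $|J|\le4/\eps^2$ and $\|f-f_J\|_2\le\eps$. Under a product distribution with all $\Pr[x_i=1]\in[p_0,1-p_0]$, where $p_0>0$, the same holds with $|J|\le\frac{4(1-p_0)}{p_0\eps^2}$.
\end{theorem}

The second statement improves the bound $O(\frac1{p_0\eps^2}\log\frac1{p_0\eps})$ of \cite[Appendix A]{FV16}, and is tight in both parameters.

Theorem~\ref{thm:l2} controls one moment of the error, averaged over the assignments to $J$. In fact a single set $J$ controls the whole tail, for each assignment separately.

\begin{theorem}\label{thm:tail}
For every $k\ge1$ and every submodular $f:\zo^n\to[0,1]$, there is a set $J$ with $|J|\le k$ such that for all $z\in\zo^J$ and all $t>0$,
$$\Pr\big[\,|f(x)-f_J(x)|\ge t\ \big|\ x_J=z\,\big]\le2e^{-kt^2/32}.$$
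\end{theorem}

Thus every one of these restrictions is as concentrated as an average of $\Omega(k)$ independent bits. Integrating the tail gives $\|f-f_J\|_q=O(\sqrt{q/k})$ for all $q\ge1$ at once. Our last structural theorem settles the multiplicative problem.

\begin{theorem}\label{thm:mult}
Let $f:\zo^n\to\RR_+$ be submodular, $\gamma\in(0,1)$ and $\eps\in(0,\frac12)$. There is a set $J$ such that $(1+\frac\gamma3)f_J$ is a multiplicative $(1+\gamma,\eps)$-approximation of $f$, and
\begin{enumerate}
\item $|J|=O(\frac1{\gamma^2}\log\frac1\eps)$ if $f$ is monotone;
\item $|J|=O(\frac1{\gamma^2}\log^2\frac1\eps)$ in general.
\end{enumerate}
\end{theorem}

Both bounds are optimal for every $\gamma\in(0,1)$ and every $\eps$ below an absolute constant (Theorem~\ref{thm:lower}). Giving up monotonicity therefore costs exactly a factor $\Theta(\log\frac1\eps)$. Figure~\ref{fig:table} compares the old and new bounds.

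\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{||l||c|c||}\hline
Guarantee & Upper bound in \cite{FV16} & This paper\\ \hline\hline
$\ell_2$-error $\eps$ & $O(\frac1{\eps^2}\log\frac1\eps)$ & $\Theta(\frac1{\eps^2})$\\ \hline
$\ell_2$-error $\eps$, product distribution & $O(\frac1{p_0\eps^2}\log\frac1{p_0\eps})$ & $\Theta(\frac1{p_0\eps^2})$\\ \hline
multiplicative, monotone & $O(\frac1{\gamma^2}\log\frac1{\gamma\eps}\log\frac1\eps)$ & $\Theta(\frac1{\gamma^2}\log\frac1\eps)$\\ \hline
multiplicative, general & $2^{\mathrm{poly}(1/\gamma,1/\eps)}$ & $\Theta(\frac1{\gamma^2}\log^2\frac1\eps)$\\ \hline
\end{tabular}
\caption{\small Worst-case junta sizes for submodular functions.}\label{fig:table}
\end{figure}

\noindent{\bf Proof technique.}
The logarithm in \cite{FV16} comes from a union bound, which makes most restrictions Lipschitz in all the remaining variables. We never require a Lipschitz property. For Theorem~\ref{thm:l2}, we bound each martingale difference by a deterministic quantity, and these quantities telescope.

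For Theorem~\ref{thm:tail}, we order the variables and consider the largest value that the $i$-th derivative can take given the variables before $i$. The $\ell_2$-norms of these envelopes have a bounded sum in every order. A minimax argument removes $k$ variables and finds a random order of the rest in which each norm is $O(1/k)$ on average. A coupling then converts this into a tail bound.

For Theorem~\ref{thm:mult}, the difficulty is that $f$ may live on many different scales. We show that almost every point lies in a subcube of small codimension whose mean is at most twice the value at that point. We then construct one family of reference subcubes, of small total cost, that controls the derivatives on all such subcubes.

\subsubsection{Applications}

For monotone functions, the junta in Theorem~\ref{thm:l2} can be read off the degree-1 Fourier coefficients. A junta of optimal size can therefore be found in polynomial time from random examples (Corollary~\ref{cor:find}). This answers the monotone case of another question in \cite{FV16}, where the algorithm returns $\tilde O(1/\eps^5)$ variables.

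Our bound on derivatives also closes the gap between $\Omega(\eps^{-4/5})$ and $O(\eps^{-4/5}\log\frac1\eps)$ left in \cite{FV15} for approximation by polynomials.

\begin{theorem}\label{thm:degree}
For $\eps\in(0,1)$, every submodular $f:\zo^n\to[0,1]$ is within $\ell_2$-error $\eps$ of a polynomial of degree $O(\eps^{-4/5})$.
\end{theorem}

\noindent{\bf Organization.} Section~\ref{sec:prelims} collects notation and basic facts. Section~\ref{sec:junta} proves the three structural theorems, and Section~\ref{sec:lower} shows that they are tight. The applications are in Section~\ref{sec:app}.

\subsection{Related Work}

Feldman, Kothari and Vondr\'ak \cite{FKV13} proved a junta bound of $2^{O(1/\eps^2)}$ for submodular functions, using decision trees. The bound $O(1/\eps^2)$ was known for the subclass of coverage functions \cite{FK14}. For XOS functions, the gap left in \cite{FV16} was closed in \cite{FV15}, where the answer is shown to be $2^{\Theta(1/\eps)}$. For submodular functions we know of no improvement on \cite{FV16}. Its bound is the one quoted in recent work on testing \cite{PY26}, and its extension to $k$-submodular functions by Haris and Palit \cite{HP26} has the same logarithm. The usual concentration inequalities for submodular functions \cite{BLM00,Von10,BH18} assume a bound on all marginal values.

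Several of our ingredients have earlier sources. Lemma~\ref{lem:tele} is the telescoping argument used in \cite{FV16} to count the selected variables. Lemma~\ref{lem:envelope} uses a case of the boosting lemma of Goemans and Vondr\'ak \cite{GV06}. It strengthens, in summable form, the bound of \cite{FV15} on the number of variables whose derivative is often large. Lemma~\ref{lem:select} is modeled on the greedy description of base polytopes and on lexicographically optimal bases \cite{Edm70,Fuj80}. Lemma~\ref{lem:couple} is Marton's coupling argument \cite{Mar96} (see also \cite[Chapter 8]{BLM13}), with the contribution of each coordinate kept separate. The passage to a subcube in Lemma~\ref{lem:cover} is the density argument of \cite{GLMWZ16,KZ24}, and the comparison of minimizers in Lemma~\ref{lem:reference} follows the method of Topkis \cite{Top78}.

\section{Preliminaries}\label{sec:prelims}

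We write $a_+=\max\{a,0\}$ and $a_-=\max\{-a,0\}$. The indicator vector of a set $U$ is $\one_U$. The discrete derivative $\partial_if(x)=f(x_{i\leftarrow1})-f(x_{i\leftarrow0})$ does not depend on $x_i$. A function is submodular if and only if each $\partial_if$ is non-increasing, and it is monotone if each $\partial_if\ge0$. The {\em reflection} $x\mapsto f(\one-x)$ of a submodular function is submodular. For $z\in\zo^J$, the restriction $f^z(y)=f(z,y)$ is submodular as well.

The {\em multilinear extension} of $f$ is $F(\xi)=\E[f(x)]$, where $\xi\in[0,1]^n$ and the $x_i$ are independent bits with means $\xi_i$. If $f$ is submodular, then each partial derivative $\partial_iF$ is non-increasing, and
\begin{equation}\label{eq:lattice}
F(\xi\wedge\zeta)+F(\xi\vee\zeta)\le F(\xi)+F(\zeta).
\end{equation}
Both facts follow by rounding all the vectors involved with the same independent uniform thresholds. We write $(\xi_{<i},\zero)$ and $(\xi_{<i},\one)$ for $\xi$ with the coordinates $i,\dots,n$ replaced by zeros or by ones.

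\begin{lemma}[\cite{FMV11}]\label{lem:fmv}
Every nonnegative submodular function satisfies $\max f\le4\E[f]$.
\end{lemma}

\begin{lemma}\label{lem:tele}
If $f:\zo^n\to[0,M]$ is submodular and $\xi\in[0,1]^n$, then
$$\sum_i\xi_i\,\big(\partial_iF(\xi_{<i},\zero)\big)_+\le M\qquad\text{and}\qquad\sum_i(1-\xi_i)\,\big(\partial_iF(\xi_{<i},\one)\big)_-\le M .$$
\end{lemma}

\begin{proof}
Let $\xi'_i=\xi_i$ if $\partial_iF(\xi_{<i},\zero)>0$, and $\xi'_i=0$ otherwise. Since $\xi'\le\xi$,
$$M\ge F(\xi')-F(\zero)=\sum_i\xi'_i\,\partial_iF(\xi'_{<i},\zero)\ge\sum_i\xi'_i\,\partial_iF(\xi_{<i},\zero).$$
This is the first inequality. The second is the first, applied to the reflection of $f$ at $\one-\xi$.
\end{proof}

For a distribution $\nu$ on $\zo^X$, let $\KL(\nu)=\sum_x\nu(x)\ln(2^{|X|}\nu(x))$ be its relative entropy with respect to the uniform distribution. Its marginal on $S\subseteq X$ is denoted by $\nu_S$. The Fourier coefficients of $f$ are $\hat f(S)=\E[f(x)(-1)^{\sum_{i\in S}x_i}]$.

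\section{Junta Approximations of Submodular Functions}\label{sec:junta}

\subsection{Approximation in $\ell_2$}

In this subsection, expectations are over a product distribution with $\Pr[x_i=1]=p_i$. Theorem~\ref{thm:l2} follows from a bound on the error in terms of the most influential omitted variable.

\begin{lemma}\label{lem:variance}
For every submodular $f:\zo^n\to[0,1]$ and every $J\subsetneq[n]$,
$$\E[(f-f_J)^2]\le\max_{i\notin J}\,(1-p_i)\E[(\partial_if)_+]+\max_{i\notin J}\,p_i\E[(\partial_if)_-].$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:l2}]
We have $\partial_if(x)\le\partial_if(x_{<i},\zero)$, and $\partial_if(x)$ is independent of $x_i$. Applying Lemma~\ref{lem:tele} at $\xi=x$ and taking expectations, we get the first of the two inequalities
\begin{equation}\label{eq:influence}
\sum_ip_i\E[(\partial_if)_+]\le1,\qquad\sum_i(1-p_i)\E[(\partial_if)_-]\le1 .
\end{equation}
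The second is symmetric. Put $i$ in $J$ if $(1-p_i)\E[(\partial_if)_+]>\eps^2/2$ or $p_i\E[(\partial_if)_-]>\eps^2/2$. Each such $i$ contributes more than $\frac{p_0}{1-p_0}\cdot\frac{\eps^2}2$ to one of the sums in \eqref{eq:influence}. Hence $|J|\le\frac{4(1-p_0)}{p_0\eps^2}$, and Lemma~\ref{lem:variance} bounds the squared error by $\eps^2$. The uniform case is $p_0=\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
Number the variables so that $J=\{m+1,\dots,n\}$. Starting from $x_J$, reveal $x_m,x_{m-1},\dots,x_1$. When $x_i$ is revealed, the conditional expectation of $f$ changes by $(x_i-p_i)d_i$, where
$$d_i=\E[\partial_if\mid x_{>i}]=\partial_iF(p_{<i},x_{\ge i}).$$
Martingale differences are orthogonal, so $\E[(f-f_J)^2]=\sum_{i\le m}p_i(1-p_i)\E[d_i^2]$.

Let $a_i=(\partial_iF(p_{<i},\zero))_+$ and $b_i=(\partial_iF(p_{<i},\one))_-$. By submodularity, $-b_i\le d_i\le a_i$ at every point. Together with Jensen's inequality, this gives
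$$\E[d_i^2]\le a_i\E[(d_i)_+]+b_i\E[(d_i)_-]\le a_i\E[(\partial_if)_+]+b_i\E[(\partial_if)_-].$$
The lemma follows, because $\sum_ip_ia_i\le1$ and $\sum_i(1-p_i)b_i\le1$ by Lemma~\ref{lem:tele}.
\end{proof}

\subsection{Sub-Gaussian Tails on Every Subcube}

We return to the uniform distribution. The following envelopes of the derivatives take the place of Lipschitz constants.

\begin{definition}
For $g:\zo^X\to\RR$, $P\subseteq X$ and $i\in X\setminus P$, let
$$D_{i,P}\,g(x)=\max\{|\partial_ig(y)|:\ y_P=x_P\}.$$
For an ordering $\pi$ of $X$, let $D_i^\pi g=D_{i,P}\,g$, where $P$ is the set of elements that precede $i$.
\end{definition}

The function $D_{i,P}\,g$ depends only on $x_P$. It bounds the $i$-th derivative no matter how the other variables are set.

\begin{lemma}\label{lem:envelope}
If $g:\zo^X\to[0,M]$ is submodular, then for every ordering $\pi$ and every integer $q\ge1$,
$$\sum_{i\in X}\|D_i^\pi g\|_q\le4qM .$$
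\end{lemma}

\begin{proof}
Number $X$ according to $\pi$. By submodularity, $D_i^\pi g\le u_i+v_i$, where $u_i(x)=(\partial_ig(x_{<i},\zero))_+$ and $v_i(x)=(\partial_ig(x_{<i},\one))_-$. By reflection, it suffices to show that $\sum_i\|u_i\|_q\le2qM$.

Let $p=1-2^{-1/q}\ge\frac1{2q}$. Let $y,y^1,\dots,y^q$ be independent random points whose coordinates are independent bits of mean $p$. Then $x=y^1\vee\dots\vee y^q$ is uniform. The function $u_i$ is nonnegative and non-increasing, so $u_i(x)^q\le\prod_ju_i(y^j)$. Taking expectations gives $\|u_i\|_q\le\E[u_i(y)]$. Finally, $u_i(y)$ is independent of $y_i$, so Lemma~\ref{lem:tele} gives
$$p\sum_i\E[u_i(y)]=\E\Big[\sum_iy_iu_i(y)\Big]\le M .\qedhere$$
\end{proof}

The large terms of this sum need not come last in the ordering, so we cannot simply put them in the junta. The next lemma deals with this by randomizing the ordering.

\begin{lemma}\label{lem:select}
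Let numbers $b(i,P)\ge0$ be given for $P\subseteq X$ and $i\in X\setminus P$. For an ordering $\pi$ of a subset of $X$, write $b_i^\pi=b(i,P)$, where $P$ is the set of predecessors of $i$ in $\pi$. Suppose that $\sum_ib_i^\pi\le B$ for every ordering of $X$. Then for each $\alpha>0$ there are a set $J\subseteq X$ with $|J|\le B/\alpha$ and a random ordering $\pi$ of $X\setminus J$ such that
$$\E_\pi[b_i^\pi]\le\alpha\qquad\text{for all }i\in X\setminus J .$$
\end{lemma}

\begin{proof}
Choose an ordering $\sigma$ of $X$ and a suffix $J$ of $\sigma$ that together maximize $\sum_{i\in J}(b_i^\sigma-\alpha)$. The empty suffix has value $0$, so $\alpha|J|\le B$.

Let $\pi$ be any ordering of $Y=X\setminus J$, and let $S$ be a suffix of $\pi$. Append $J$ to $\pi$, in the order $\sigma$. The elements of $J$ keep their sets of predecessors, and $S\cup J$ is a suffix of the new ordering. By maximality, $\sum_{i\in S}(b_i^\pi-\alpha)\le0$.

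Now let $\theta$ be a probability vector on $Y$, and let $\pi$ list $Y$ in non-decreasing order of $\theta_i$. Then $\theta$ is a nonnegative combination of indicator vectors of suffixes of $\pi$, so $\sum_i\theta_ib_i^\pi\le\alpha$. Since such an ordering exists for every $\theta$, the minimax theorem provides the required distribution on orderings.
\end{proof}

Next, we show that the envelopes limit how far a change of measure can move the mean.

\begin{lemma}\label{lem:couple}
Let $g:\zo^m\to\RR$, and let $\pi$ be any ordering of $[m]$, not necessarily the natural one. For a distribution $\nu$ on $\zo^m$, let $\kappa_i=\KL(\nu_{[i]})-\KL(\nu_{[i-1]})$. Then $\kappa_i\ge0$ and
$$|\E_\nu[g]-\E[g]|\le\sum_i\|D_i^\pi g\|_2\sqrt{\kappa_i/2}.$$
\end{lemma}

\begin{proof}
Write $c_i=D_i^\pi g$. Given two points $x$ and $y$, transform $y$ into $x$ one coordinate at a time, in the order $\pi$. When coordinate $i$ is changed, its predecessors already agree with $x$. Hence
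\begin{equation}\label{eq:hybrid}
|g(x)-g(y)|\le\sum_ic_i(x)\,\one[x_i\ne y_i].
\end{equation}
We generate a uniform $x$ and a $y\sim\nu$ together, in the natural order. Given $(x_{<i},y_{<i})$, let $x_i$ be a fair bit and let $y_i$ have law $\nu(\cdot\mid y_{<i})$. Couple the two bits so that they differ with probability
$$\delta_i=\Big|\Pr_\nu[y_i=1\mid y_{<i}]-\tfrac12\Big| .$$
The chain rule for relative entropy and Pinsker's inequality give $\kappa_i\ge2\E[\delta_i^2]$.

The vector $x_{>i}$ is independent of $(x_{\le i},y_{\le i})$, and $c_i$ does not depend on $x_i$. So, with $\tilde c_i=\E[c_i\mid x_{<i}]$,
$$\E\big[c_i(x)\one[x_i\ne y_i]\big]=\E[\tilde c_i\,\delta_i]\le\|c_i\|_2\sqrt{\kappa_i/2}.$$
Taking expectations in \eqref{eq:hybrid} completes the proof.
\end{proof}

\begin{corollary}\label{cor:conc}
Let $g:\zo^X\to[0,M]$ be submodular. Suppose that a random ordering $\pi$ of $X$ satisfies $\E_\pi\|D_i^\pi g\|_2\le\alpha$ for all $i$, where $\alpha,M>0$. Then for all $t>0$,
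$$\Pr[\,|g-\E[g]|\ge t\,]\le2e^{-t^2/(4\alpha M)}.$$
\end{corollary}

\begin{proof}
Let $w_i=\E_\pi\|D_i^\pi g\|_2$. Lemma~\ref{lem:envelope} gives $\sum_iw_i\le8M$, so $\sum_iw_i^2\le8\alpha M$. Let $A$ be either of the events $g\ge\E[g]+t$ and $g\le\E[g]-t$, and assume that it is nonempty. If $\nu$ is uniform on $A$, then $\sum_i\kappa_i=\KL(\nu)=\ln(1/\Pr[A])$. Averaging Lemma~\ref{lem:couple} over $\pi$ and applying Cauchy--Schwarz,
$$t\le\sum_iw_i\sqrt{\kappa_i/2}\le\sqrt{4\alpha M\ln(1/\Pr[A])}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Apply Lemma~\ref{lem:select} with $b(i,P)=\|D_{i,P}f\|_2$ and $\alpha=8/k$. By Lemma~\ref{lem:envelope} we may take $B=8$, so $|J|\le k$. Fix any $z\in\zo^J$. If $P\cup\{i\}$ is disjoint from $J$, then $D_{i,P}f^z\le D_{i,P}f$ as functions of $x_P$. The random ordering therefore satisfies $\E_\pi\|D_i^\pi f^z\|_2\le8/k$ for all $i\notin J$. Apply Corollary~\ref{cor:conc} to $f^z$ with $M=1$.
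\end{proof}

\subsection{Multiplicative Approximation}

We identify a subcube with its center $\xi\in\{0,\frac12,1\}^n$, so that $F(\xi)$ is the mean of $f$ on the subcube. Its {\em fixed coordinates} are those in $U(\xi)=\{i:\xi_i=1\}$ and $V(\xi)=\{i:\xi_i=0\}$. Its codimension is $|U(\xi)|+|V(\xi)|$. Set $\eta=2^{-11}$.

Theorem~\ref{thm:mult} rests on two lemmas. The first says that small values of a submodular function are almost always accounted for by a few coordinates.

\begin{lemma}\label{lem:cover}
Let $g:\zo^X\to\RR_+$ be submodular and $d\ge1$. With probability at least $1-e^{-\eta d}$, a uniform point $x$ lies in a subcube of codimension at most $d$ on which the mean of $g$ is at most $2g(x)$.
\end{lemma}

The second lemma supplies the reference subcubes. Note that part (b) does not depend on the number of scales.

\begin{lemma}\label{lem:reference}
Let $f:\zo^n\to(0,\infty)$ be submodular and let $d\ge1$ be an integer. There are subcubes $\xi^0,\dots,\xi^L$ and positive numbers $\tau_0,\dots,\tau_L$ with the following properties.
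\begin{enumerate}
\item[(a)] For each subcube $\zeta$ of codimension at most $d$, there is an $s$ with $U(\xi^s)\subseteq U(\zeta)$ and $\tau_s\le4F(\zeta)$.
\item[(b)] $\sum_sF(\xi^s)/\tau_s\le3d$.
\item[(c)] At most $4d^2$ coordinates are fixed in at least one of the $\xi^s$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $\beta=\gamma/3$. It is enough to find $J$ with
\begin{equation}\label{eq:goal}
\Pr[\,|f-f_J|>\beta f_J\,]\le\eps,
\end{equation}
because $(1+\beta)/(1-\beta)\le1+\gamma$. We may assume that $f>0$. Indeed, the cube is finite, so for a small enough $\lambda>0$ the event in \eqref{eq:goal} is the same for $f$ and for $f+\lambda$, for every $J$. Set
$$d=\Big\lceil\frac1\eta\ln\frac2\eps\Big\rceil,\qquad\alpha=\frac{\beta^2}{128\ln(4/\eps)} .$$

\smallskip\noindent{\em Choosing the variables.}
Apply Lemma~\ref{lem:reference} to $f$ to obtain pairs $(\xi^s,\tau_s)$. Apply it also to the reflection of $f$, and reflect the resulting subcubes back. This gives pairs $(\bar\xi^r,\bar\tau_r)$ satisfying (a)--(c) with $V$ in place of $U$. Let $J_0$ be the set of coordinates fixed in some subcube of either family, so $|J_0|\le8d^2$. Let $X=[n]\setminus J_0$, and define submodular functions on $\zo^X$ by
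$$g_s(y)=f(\one_{U(\xi^s)},y),\qquad\bar g_r(y)=f(\one_{J_0\setminus V(\bar\xi^r)},y),$$
where the first argument is the assignment to $J_0$. The points used by $g_s$ lie in the subcube $\xi^s$, so $\max g_s\le4F(\xi^s)$ by Lemma~\ref{lem:fmv}. Likewise $\max\bar g_r\le4F(\bar\xi^r)$. Define
$$b(i,P)=\sum_s\frac{\|D_{i,P}\,g_s\|_2}{\tau_s}+\sum_r\frac{\|D_{i,P}\,\bar g_r\|_2}{\bar\tau_r}.$$
By Lemma~\ref{lem:envelope} and property (b), the hypothesis of Lemma~\ref{lem:select} holds with $B=2\cdot8\cdot4\cdot3d=192d$. We obtain a set $J_1\subseteq X$ and a random ordering $\pi$ of $X\setminus J_1$ with $\E_\pi[b_i^\pi]\le\alpha$ for all $i$. Let $J=J_0\cup J_1$. Then
$$|J|\le8d^2+\frac{192d}\alpha=O\Big(\frac1{\gamma^2}\log^2\frac1\eps\Big).$$

\smallskip\noindent{\em Bounding the error.}
View $f_J$ as a submodular function on $\zo^J$ and apply Lemma~\ref{lem:cover} to it. With probability at least $1-\eps/2$, the assignment $z=x_J$ is consistent with a subcube $\zeta$ that fixes at most $d$ coordinates, all in $J$, and satisfies $F(\zeta)\le2m$. Here $m=f_J(z)=\E[f^z]$. Fix such a $z$.

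Property (a) gives indices $s$ and $r$ with $\tau_s,\bar\tau_r\le8m$ and
$$\one_{U(\xi^s)}\le z_{J_0}\le\one_{J_0\setminus V(\bar\xi^r)} .$$
By submodularity, $\partial_i\bar g_r(y)\le\partial_if(z_{J_0},y)\le\partial_ig_s(y)$ for all $i\in X$ and $y\in\zo^X$. So whenever $P\cup\{i\}$ is disjoint from $J$, we have $D_{i,P}f^z\le D_{i,P}\,g_s+D_{i,P}\,\bar g_r$, and therefore
\begin{equation}\label{eq:dominate}
\|D_{i,P}f^z\|_2\le8m\cdot b(i,P).
\end{equation}
Thus $\E_\pi\|D_i^\pi f^z\|_2\le8m\alpha$ for all $i\notin J$. Also $\max f^z\le4m$ by Lemma~\ref{lem:fmv}. Corollary~\ref{cor:conc} now gives
$$\Pr[\,|f^z-m|\ge\beta m\,]\le2e^{-\beta^2/(128\alpha)}=\eps/2 .$$
This proves \eqref{eq:goal} in the general case.

\smallskip\noindent{\em Monotone functions.}
Here one reference subcube is enough. Let $\xi$ minimize $F$ among subcubes of codimension at most $d$, and let $\tau=F(\xi)$. By monotonicity we may take $U(\xi)=\emptyset$. Let $J_0=V(\xi)$ and $g(y)=f(\zero,y)$, and define $b(i,P)=\|D_{i,P}\,g\|_2/\tau$. Lemma~\ref{lem:select} now applies with $B=32$, so
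$$|J|\le d+\frac{32}\alpha=O\Big(\frac1{\gamma^2}\log\frac1\eps\Big).$$
For $z$ and $\zeta$ as above, we have $\tau\le F(\zeta)\le2m$ and $0\le\partial_if(z_{J_0},y)\le\partial_ig(y)$. Hence \eqref{eq:dominate} still holds, and the proof ends in the same way.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $A$ be the set of points for which no such subcube exists, and suppose that $\Pr[A]>e^{-\eta d}$. Choose a subcube $C$ maximizing
$$\Pr[A\mid C]\cdot e^{-\eta\,\mathrm{codim}(C)} .$$
Comparison with the whole cube shows that $\mathrm{codim}(C)<d$ and that $A\cap C$ is nonempty. Let $\nu$ be uniform on $A\cap C$, viewed as a distribution on the free coordinates of $C$. For any set $S$ of free coordinates and any $a\in\zo^S$, maximality gives
$$\Pr_\nu[x_S=a]=2^{-|S|}\,\frac{\Pr[A\mid C,\ x_S=a]}{\Pr[A\mid C]}\le2^{-|S|}e^{\eta|S|}.$$
Hence $\KL(\nu_S)\le\eta|S|$.

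Let $g'$ be the restriction of $g$ to $C$, and let $m=\E[g']$. Fix any ordering $\pi$ of the free coordinates, and put $w_i=\|D_i^\pi g'\|_2$. By Lemmas~\ref{lem:fmv} and~\ref{lem:envelope}, $\sum_iw_i\le32m$. Keeping $\pi$ fixed, number the free coordinates so that $w_1\ge w_2\ge\cdots$, and define $\kappa_i$ as in Lemma~\ref{lem:couple} for this numbering. For every $j$ we have $\sum_{i\le j}\kappa_i=\KL(\nu_{[j]})\le\eta j$. Summation by parts gives $\sum_iw_i\kappa_i\le\eta\sum_iw_i$. By Lemma~\ref{lem:couple} and Cauchy--Schwarz,
$$|\E_\nu[g']-m|\le\Big(\sum_iw_i\Big)^{1/2}\Big(\frac12\sum_iw_i\kappa_i\Big)^{1/2}\le\sqrt{\eta/2}\cdot32m=\frac m2 .$$
So some $x\in A\cap C$ has $g(x)\ge m/2$. This contradicts the definition of $A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reference}]
Let $\zeta^*$ minimize $F$ among subcubes of codimension at most $d$. Put $\tau_s=2^{L-s}\cdot3F(\zeta^*)$ for $0\le s\le L$, with $L$ large enough that $\tau_0>2\max f$. Give each subcube the cost
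$$c(\xi)=|U(\xi)|+\frac{|V(\xi)|}{2d}.$$
Start with $U_{-1}=\emptyset$. At step $s=0,\dots,L$, call $\xi$ {\em feasible} if $U(\xi)\supseteq U_{s-1}$. Let $\xi^s$ minimize $F(\xi)/\tau_s+c(\xi)$ among feasible subcubes, and let $\phi_s$ be the minimum value. Write $U_s=U(\xi^s)$ and $V_s=V(\xi^s)$. The sets $U_s$ are increasing.

\smallskip\noindent{\em Proof of (a).}
Let $\zeta$ have codimension at most $d$. We show by induction on $s$ that
\begin{equation}\label{eq:contain}
F(\zeta)<\tau_s/2\quad\Longrightarrow\quad U_s\subseteq U(\zeta).
\end{equation}
Assume that $F(\zeta)<\tau_s/2$. Then $U_{s-1}\subseteq U(\zeta)$, by induction if $s\ge1$ and trivially if $s=0$. The subcube $\zeta\wedge\xi^s$ has ones on $U(\zeta)\cap U_s$ and zeros on $V(\zeta)\cup V_s$, so it is feasible at step $s$. Using \eqref{eq:lattice}, the nonnegativity of $F$ and the optimality of $\xi^s$,
$$F(\zeta)\ge F(\zeta\wedge\xi^s)-F(\xi^s)\ge\tau_s\big(c(\xi^s)-c(\zeta\wedge\xi^s)\big)\ge\tau_s\Big(|U_s\setminus U(\zeta)|-\frac12\Big).$$
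The last step uses $|V(\zeta)|\le d$. It follows that $U_s\setminus U(\zeta)$ is empty, which proves \eqref{eq:contain}.

Now take the largest $s$ with $F(\zeta)<\tau_s/2$. If $s<L$, then $\tau_s=2\tau_{s+1}\le4F(\zeta)$. If $s=L$, then $\tau_s=3F(\zeta^*)\le3F(\zeta)$. This proves (a).

\smallskip\noindent{\em Proof of (b).}
By \eqref{eq:contain}, $U_L\subseteq U(\zeta^*)$. So $|U_L|\le d$, and $\zeta^*$ is feasible at step $L$, which gives $\phi_L\le d+\frac13$. For $s\ge1$, the subcube $\xi^s$ is feasible at step $s-1$, and hence
$$\phi_{s-1}\le\frac{F(\xi^s)}{2\tau_s}+c(\xi^s)=\phi_s-\frac{F(\xi^s)}{2\tau_s}.$$
Summing, and using $F(\xi^0)/\tau_0\le\phi_0$, we get $\sum_sF(\xi^s)/\tau_s\le2\phi_L\le3d$.

\smallskip\noindent{\em Proof of (c).}
The sets $V_s$ need not be nested, so we bound the number of coordinates that leave them. For $s\ge1$, let $\xi^\wedge=\xi^s\wedge\xi^{s-1}$ and $\xi^\vee=\xi^s\vee\xi^{s-1}$. Then $\xi^\wedge$ is feasible at step $s$, and $\xi^\vee$ is feasible at step $s-1$. Moreover,
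$$c(\xi^s)-c(\xi^\wedge)=c(\xi^\vee)-c(\xi^{s-1})=|U_s\setminus U_{s-1}|-\frac{|V_{s-1}\setminus V_s|}{2d}=:\Delta .$$
Optimality gives $F(\xi^\wedge)-F(\xi^s)\ge\tau_s\Delta$ and $F(\xi^\vee)-F(\xi^{s-1})\ge-2\tau_s\Delta$. The left-hand sides have a nonpositive sum by \eqref{eq:lattice}, so $\Delta\ge0$. That is, $|V_{s-1}\setminus V_s|\le2d\,|U_s\setminus U_{s-1}|$.

Every element of $\bigcup_sV_s$ lies in $V_L$ or in some $V_{s-1}\setminus V_s$. Therefore
$$\Big|\bigcup_sV_s\Big|\le|V_L|+2d\,|U_L|=2d\cdot c(\xi^L)\le2d\Big(d+\frac13\Big).$$
Adding $|\bigcup_sU_s|=|U_L|\le d$ gives a total of at most $4d^2$.
\end{proof}

\section{Lower Bound Examples}\label{sec:lower}

The bounds in this section hold for arbitrary approximating functions $h$. We write $|y|=\sum_iy_i$.

\subsection{Additive Approximation}

The uniform case of the next statement is known, as is a bound of $\Omega(1/p_0)$ for constant $\eps$ \cite{FV16}.

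\begin{propos}
Let $\eps\le\frac19$ and $0<p_0\le\frac12$. Under the product distribution with $\Pr[x_i=1]=p_0$, some monotone submodular function with range $[0,1]$ needs $\Omega(\frac1{p_0\eps^2})$ variables for $\ell_2$-error $\eps$.
\end{propos}

\begin{proof}
Let $a=\lfloor1/(65\eps^2)\rfloor\ge1$, $n=\lceil a/p_0\rceil$ and $f(x)=\min\{1,|x|/(2a)\}$. By Markov's inequality, any $n-1$ of the bits sum to at most $2a-1$ with probability at least $\frac12$. Hence $\E[\partial_if]\ge\frac1{4a}$. Suppose that $h$ ignores at least $n/2$ variables. For these variables, the functions $(x_i-p_0)/\sqrt{p_0(1-p_0)}$ are orthonormal and orthogonal to $h$. Bessel's inequality gives
$$\E[(f-h)^2]\ge\frac n2\cdot\frac{p_0(1-p_0)}{16a^2}\ge\frac1{64a}>\eps^2 .\qedhere$$
\end{proof}

For tails we use a standard consequence of Stirling's formula. There are absolute constants $c_0,C_0>0$ such that a sum of $r\ge1$ fair bits is at least $r/2+u$ with probability at least $c_0e^{-C_0u^2/r}$, for all $0\le u\le r/8$. The same holds for the lower tail. Consequently, if at most half of the bits of $y\in\zo^N$ are fixed and the others are uniform, then every interval $I$ of length at most $u$, where $0<u\le N/16$, satisfies
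\begin{equation}\label{eq:anti}
\Pr[\,|y|\notin I\,]\ge c_0e^{-2C_0u^2/N}.
\end{equation}
Take $N=2k$ and $f(y)=|y|/N$. By \eqref{eq:anti}, every $k$-junta $h$ has $\Pr[|f-h|>t]\ge c_0e^{-16C_0kt^2}$ for $0<t\le\frac1{32}$. So the exponent in Theorem~\ref{thm:tail} is optimal up to a constant factor.

\subsection{Multiplicative Approximation}

\begin{theorem}\label{thm:lower}
There is a constant $\eps_0>0$ such that the following holds for all $\gamma\in(0,1)$ and $\eps\in(0,\eps_0)$. Some nonnegative submodular function needs $\Omega(\frac1{\gamma^2}\log^2\frac1\eps)$ variables for a multiplicative $(1+\gamma,\eps)$-approximation, and some monotone one needs $\Omega(\frac1{\gamma^2}\log\frac1\eps)$.
\end{theorem}

\begin{proof}
Let $\ell:\zo^N\to\RR_+$ be monotone and submodular. Consider the function
$$f(z,y^1,\dots,y^L)=\sum_{j=1}^L8^{-j}(1-z_j)\,\ell(y^j),\qquad z\in\zo^L,\ y^j\in\zo^N .$$
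All its derivatives are non-increasing, so it is submodular. Let $E_j$ be the event that $z_j$ is the first zero of $z$; its probability is at least $2^{-L}$. On $E_j$ we have $8^jf=\ell(y^j)+R$, where $R$ does not depend on $y^j$ and $0\le R\le\frac17\max\ell$.

Suppose first that $\gamma\le\frac1{32}$. Take
$$\ell(y)=|y|,\qquad N=\Big\lfloor\frac{\ln(1/\eps)}{32C_0\gamma^2}\Big\rfloor,\qquad L=\Big\lfloor\frac12\log_2\frac1\eps\Big\rfloor .$$
If $h$ depends on fewer than $LN/2$ variables, then it depends on fewer than $N/2$ variables of some block $y^j$. Fix all variables except those of $y^j$ that $h$ ignores, in any way consistent with $E_j$. Now $h$ and $R$ are constant, and $8^jf\le2N$. The condition $f\le h\le(1+\gamma)f$ therefore confines $|y^j|$ to an interval of length at most $2\gamma N\le N/16$. By \eqref{eq:anti}, the overall probability of failure is at least
$$2^{-L}c_0e^{-8C_0\gamma^2N}\ge c_0\eps^{3/4},$$
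which exceeds $\eps$ when $\eps_0$ is small enough.

Suppose next that $\gamma>\frac1{32}$. Let $\ell$ be the OR function, and let $N=L=\lfloor\frac13\log_2\frac1\eps\rfloor$. Assume that $h$ ignores some bit of some block $y^j$. If $E_j$ occurs and the other bits of $y^j$ are zero, then $8^jf$ equals $R$ or $1+R$ according to the ignored bit. Since $1+R>2R$, the approximation fails for at least one of the two values. So the probability of failure is at least $2^{-L-N}>\eps$. Thus $h$ must depend on at least $LN$ variables.

For the monotone bound, apply the same two arguments to $f=\ell$, with a single block and $R=0$. They show that at least $N/2$ variables are needed.
\end{proof}

For $\gamma\le\frac1{32}$ the two hard instances are a linear function and the cut function of a weighted directed graph.

\section{Applications}\label{sec:app}

\subsection{Finding the Junta from Random Examples}

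\begin{corollary}\label{cor:find}
Given $O(\eps^{-4}\log(2n))$ uniform random examples of a monotone submodular $f:\zo^n\to[0,1]$, one can find in polynomial time a set $J$ that, with probability at least $5/6$, satisfies $|J|\le2/\eps^2$ and $\|f-f_J\|_2\le\eps$.
\end{corollary}

\begin{proof}
For monotone $f$ we have $|\hat f(\{i\})|=\frac12\E[(\partial_if)_+]$. Lemma~\ref{lem:variance} then gives $\|f-f_J\|_2^2\le\max_{i\notin J}|\hat f(\{i\})|$, and \eqref{eq:influence} gives $\sum_i|\hat f(\{i\})|\le1$. By Hoeffding's inequality, the examples suffice to estimate all these coefficients within $\eps^2/4$. Keep the variables whose estimate exceeds $3\eps^2/4$ in absolute value. This set contains every $i$ with $|\hat f(\{i\})|>\eps^2$, and only variables with $|\hat f(\{i\})|>\eps^2/2$.
\end{proof}

\subsection{Approximation by Low-Degree Polynomials}

As in \cite{FV15}, we bound the Fourier tail by the second derivatives, after setting aside the most influential variables. Lemma~\ref{lem:envelope} with $q=4$ lets us do this without losing a logarithm.

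\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $\alpha_j=\|\partial_jf\|_4$, and number the variables so that $\alpha_1\ge\alpha_2\ge\cdots$. By Lemma~\ref{lem:envelope}, $\sum_j\alpha_j\le16$, and so $\alpha_j\le16/j$. Let $g_j=\partial_jf\cdot|\partial_jf|$, which has $\|g_j\|_2=\alpha_j^2$.

Real numbers $a\ge b$ satisfy $(a-b)^2\le2(a|a|-b|b|)$. Since $\partial_jf$ is non-increasing, this gives $(\partial_i\partial_jf)^2\le-2\,\partial_ig_j$ for $i\ne j$. Taking expectations, $\|\partial_i\partial_jf\|_2^2\le4\hat g_j(\{i\})$. By Cauchy--Schwarz and Parseval's identity, for every integer $k\ge1$,
$$\sum_{j>k}\sum_{i<j}\|\partial_i\partial_jf\|_2^2\le4\sum_{j>k}\sqrt j\,\alpha_j^2\le\frac{64}{\sqrt k}\sum_j\alpha_j\le\frac{1024}{\sqrt k}.$$
On the other hand, $\|\partial_i\partial_jf\|_2^2=16\sum_{S\ni i,j}\hat f(S)^2$. A set $S$ with $|S|>2k$ contains at least $k^2/2$ pairs $i<j$ with $j>k$. Hence
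$$\sum_{|S|>2k}\hat f(S)^2\le128\,k^{-5/2},$$
which is at most $\eps^2$ for some $k=O(\eps^{-4/5})$.
\end{proof}

\section{Discussion and Open Problems}

The junta sizes in Figure~\ref{fig:table} are now determined up to constant factors. The remaining questions concern algorithms and other distributions. Theorems~\ref{thm:tail} and~\ref{thm:mult} are existence results. The larger multiplicative junta of \cite{FV16} for monotone functions can be found with polynomially many value queries, and we have not shown this for ours. We also do not know whether Corollary~\ref{cor:find} extends to non-monotone functions. Finally, we proved Theorems~\ref{thm:tail} and~\ref{thm:mult} only for the uniform distribution, and it would be useful to know their optimal dependence on $p_0$.

\begin{thebibliography}{GLMWZ16}
\small
\bibitem[BH18]{BH18} M.-F. Balcan and N. Harvey. Submodular functions: learnability, structure, and optimization. {\em SIAM J. Comput.} 47(3), 2018.
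\bibitem[BLM00]{BLM00} S. Boucheron, G. Lugosi and P. Massart. A sharp concentration inequality with applications. {\em Random Structures Algorithms} 16, 2000.
\bibitem[BLM13]{BLM13} S. Boucheron, G. Lugosi and P. Massart. {\em Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[Edm70]{Edm70} J. Edmonds. Submodular functions, matroids, and certain polyhedra. In {\em Combinatorial Structures and Their Applications}, 1970.
\bibitem[FK14]{FK14} V. Feldman and P. Kothari. Learning coverage functions and private release of marginals. {\em COLT}, 2014. arXiv:1304.2079.
\bibitem[FKV13]{FKV13} V. Feldman, P. Kothari and J. Vondr\'ak. Representation, approximation and learning of submodular functions using low-rank decision trees. {\em COLT}, 2013. arXiv:1304.0730.
\bibitem[FMV11]{FMV11} U. Feige, V. Mirrokni and J. Vondr\'ak. Maximizing non-monotone submodular functions. {\em SIAM J. Comput.} 40(4), 2011.
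\bibitem[Fuj80]{Fuj80} S. Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. {\em Math. Oper. Res.} 5(2), 1980.
\bibitem[FV15]{FV15} V. Feldman and J. Vondr\'ak. Tight bounds on low-degree spectral concentration of submodular and XOS functions. {\em FOCS}, 2015. arXiv:1504.03391.
\bibitem[FV16]{FV16} V. Feldman and J. Vondr\'ak. Optimal bounds on approximation of submodular and XOS functions by juntas. {\em SIAM J. Comput.} 45(3), 2016. arXiv:1307.3301.
\bibitem[GLMWZ16]{GLMWZ16} M. G\"o\"os, S. Lovett, R. Meka, T. Watson and D. Zuckerman. Rectangles are nonnegative juntas. {\em SIAM J. Comput.} 45(5), 2016.
\bibitem[GV06]{GV06} M. Goemans and J. Vondr\'ak. Covering minimum spanning trees of random subgraphs. {\em Random Structures Algorithms} 29(3), 2006.
\bibitem[HP26]{HP26} T. Haris and D. Palit. Testing $k$-submodularity. arXiv:2606.30433, 2026.
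\bibitem[KZ24]{KZ24} A. Kupavskii and D. Zakharov. Spread approximations for forbidden intersections problems. {\em Adv. Math.} 445, 2024.
\bibitem[Mar96]{Mar96} K. Marton. A measure concentration inequality for contracting Markov chains. {\em Geom. Funct. Anal.} 6, 1996.
\bibitem[PY26]{PY26} D. Palit and Y. Yoshida. Submodularity is barely testable. arXiv:2611.02374, 2026.
\bibitem[Top78]{Top78} D. Topkis. Minimizing a submodular function on a lattice. {\em Oper. Res.} 26(2), 1978.
\bibitem[Von10]{Von10} J. Vondr\'ak. A note on concentration of submodular functions. arXiv:1005.2791, 2010.
\end{thebibliography}

\end{document}
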